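\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{{\sc Convention}}
\numberwithin{equation}{thm}

\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\mod{\operatorname{mod}}
\def\res{\operatorname{res}}
\def\add{\operatorname{add}}
\def\NF{\operatorname{NF}}
\def\step{\operatorname{step}}
\def\pd{\operatorname{pd}}
\def\height{\operatorname{ht}}
\def\Spec{\operatorname{Spec}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\X{{\mathcal X}}

\begin{document}
\setlength{\baselineskip}{15pt}

\title[Takahashi's theorem on resolving subcategories]{A short proof of Takahashi's theorem on resolving subcategories, with the optimal bound}
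\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{resolving subcategory, nonfree locus, punctured spectrum, system of parameters}
\subjclass[2020]{13C60, 13D07}

\begin{abstract}
Let $X$ be a nonfree finitely generated module over a commutative noetherian local ring, and let $d$ be the dimension of its nonfree locus.
Takahashi showed that $2d$ resolving operations suffice to pass from $X$ to a nonfree module which is free on the punctured spectrum.
We prove this from one long exact sequence of Tor and a system of parameters.
The proof needs only $d$ operations, and we show that this number is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Resolving subcategories go back to the memoir of Auslander and Bridger \cite{AB}.
Over a local ring, a question about such a subcategory can often be reduced to those of its modules which are free on the punctured spectrum.
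This reduction is due to Takahashi \cite{T}, and it enters into the classification theorems of Dao and Takahashi \cite{DT2}.

The main theorem of \cite{T} also bounds the length of the reduction.
Write $\NF(X)$ for the nonfree locus of a module $X$, and $\step(X,Y)$ for the number of rounds of extensions and kernels of epimorphisms needed to reach $Y$ from $X$ (see Section 2).
Our purpose is to give a short proof of the following statement, which is Corollary \ref{main} below.

\begin{thma}
Let $\X$ be a resolving subcategory of finitely generated modules over a commutative noetherian local ring $R$, and let $X\in\X$ be nonfree.
Then $\X$ contains a nonfree module $Y$ such that
\begin{enumerate}[\rm (1)]
\item $\step(X,Y)\le\dim\NF(X)$, and
\item $Y_\p$ is free for every nonmaximal prime ideal $\p$.
\end{enumerate}
\end{thma}

With $2\dim\NF(X)$ in (1), this is \cite[Theorem A]{T}.
The proof given there pushes out a free cover of $X$ along multiplication by an element $x$, and examines the result in three separate local arguments.
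One of them rests on a splitting lemma, which is proved by Krull's intersection theorem following Huneke and Leuschke \cite{HL}.
The bound then comes from an induction on relative heights and a triangle inequality for $\step$.
Dao and Takahashi \cite[Lemma 4.6]{DT} refine this construction so as to control depth.
More recently, Takahashi \cite{T2} has extended nonfree loci to the derived category, where he works with Koszul complexes.
That approach is the closest in spirit to ours, but to obtain Theorem A from it one must return from complexes to modules and count the steps.

We work instead with the kernel of
$$
(x,\pi):X\oplus F\to X,
$$
where $\pi:F\to X$ is any surjection from a free module.
By definition this kernel is at most one step away from $X$, and a single long exact sequence of Tor shows that its nonfree locus is exactly $\NF(X)\cap V(x)$.
Letting $x$ run through a system of parameters finishes the proof.
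The splitting lemma, relative heights, the triangle inequality and derived categories are all avoided.

The kernel is not a new module: it is isomorphic to Takahashi's pushout, and it is a module version of a Koszul object.
The simplification lies in the exact sequence used to define and study it; see Remark \ref{credit} for the details of these relationships.

The bound that comes out of this proof cannot be lowered, as we show in Theorem \ref{sharp}.

\begin{thmb}
For each $d\ge1$ there is a module $X$ over a regular local ring such that $\dim\NF(X)=d$, and $\step(X,Y)\ge d$ for every nonfree module $Y$ which is free on the punctured spectrum.
\end{thmb}

Sections 2 and 3 contain the whole proof of Theorem A.
Section 4 proves Theorem B, and Section 5 deduces the other principal results of \cite{T}.
No result of \cite{T} is used in our proofs.

\begin{conv}
The ring $R$ is commutative and noetherian.
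Modules are finitely generated, with the exception of the residue fields $\kappa(\p)=R_\p/\p R_\p$.
The category of finitely generated $R$-modules is written $\mod R$, and its subcategories are full and closed under isomorphisms.
Our reference for commutative algebra is \cite{BH}.
\end{conv}

\section{Basic notions}

This section fixes the terminology, which is that of \cite{T}, and records two textbook facts about freeness.

\begin{dfn}
A subcategory of $\mod R$ is {\em resolving} if it contains the projective modules and is closed under direct summands, extensions and kernels of epimorphisms.
\end{dfn}

For a class $\mathcal C$ of modules, $\add\mathcal C$ stands for the direct summands of finite direct sums of its members.

\begin{dfn}
Let $X$ be an $R$-module.
Put $\res^0X=\add\{X,R\}$.
For $n\ge1$ put $\res^nX=\add\mathcal C_n$, where $\mathcal C_n$ consists of the modules $M$ occurring in an exact sequence
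$$
0\to A\to M\to B\to0\qquad\text{or}\qquad 0\to M\to A\to B\to0
$$
with $A,B\in\res^{n-1}X$.
For an $R$-module $Y$, set
$$
\step(X,Y)=\inf\{n\ge0\mid Y\in\res^nX\}.
$$
\end{dfn}

Taking $B=0$ shows that the subcategories $\res^nX$ increase with $n$, so each of them contains the free modules.
They all lie in every resolving subcategory containing $X$.

\begin{dfn}
The {\em nonfree locus} of an $R$-module $X$ is
$$
\NF(X)=\{\p\in\Spec R\mid X_\p\text{ is not free over }R_\p\}.
$$
For a subcategory $\X$, put $\NF(\X)=\bigcup_{X\in\X}\NF(X)$.
The {\em dimension} of a subset $Z$ of $\Spec R$ is $\sup\{\dim R/\p\mid\p\in Z\}$.
\end{dfn}

\begin{rem}\label{facts}
Let $X$ be an $R$-module and $\p$ a prime ideal.
\begin{enumerate}[(1)]
\item
The module $X_\p$ is free if and only if $\Tor_1^R(X,\kappa(\p))=0$.
Indeed, the dimension of this $\kappa(\p)$-vector space is the first Betti number of $X_\p$.
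\item
The set $\NF(X)$ is closed.
Indeed, if $X_\p$ is free, then some map $R^n\to X$ is bijective at $\p$.
Its kernel and cokernel are finitely generated, so they vanish on a neighborhood of $\p$.
\end{enumerate}
\end{rem}

\section{Cutting down nonfree loci}

In this section we prove Theorem A.
The first task is to intersect a nonfree locus with the zero set of one element.

\begin{lem}\label{key}
Let $x\in R$, and let $\pi:F\to X$ be a surjection of $R$-modules with $F$ free.
Define $Y$ by the exact sequence
\begin{equation}\label{seq}
0\to Y\to X\oplus F\xrightarrow{(x,\pi)}X\to0.
\end{equation}
Then $\NF(Y)=\NF(X)\cap V(x)$.
\end{lem}

\begin{proof}
Fix a prime ideal $\p$, and write $T_i=\Tor_i^R(-,\kappa(\p))$.
Since $T_1(F)=T_2(F)=0$, the sequence \eqref{seq} gives an exact sequence of $\kappa(\p)$-vector spaces
$$
T_2(X)\xrightarrow{x}T_2(X)\to T_1(Y)\to T_1(X)\xrightarrow{x}T_1(X).
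$$
If $x\notin\p$, the outer maps are bijective, so $T_1(Y)=0$.
If $x\in\p$, they are zero, so $T_1(Y)=0$ if and only if $T_1(X)=T_2(X)=0$, that is, if and only if $X_\p$ is free.
The assertion follows by Remark \ref{facts}(1).
\end{proof}

Each application of the lemma costs one step.

\begin{thm}\label{cut}
For an $R$-module $X$ and elements $x_1,\dots,x_n\in R$, there is a module $Y\in\res^nX$ with $\NF(Y)=\NF(X)\cap V(x_1,\dots,x_n)$.
\end{thm}

\begin{proof}
Put $X_0=X$, and let $X_i$ be the module that Lemma \ref{key} attaches to $X_{i-1}$ and $x_i$.
It is the kernel of an epimorphism $X_{i-1}\oplus F_i\to X_{i-1}$ with $F_i$ free, so $X_i\in\res^iX$ by induction.
Take $Y=X_n$.
\end{proof}

Theorem A is the case of a system of parameters.

\begin{cor}\label{main}
Let $(R,\m)$ be local, let $X$ be a nonfree $R$-module, and put $d=\dim\NF(X)$.
Then there is a module $Y\in\res^dX$ with $\NF(Y)=\{\m\}$.
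Thus $Y$ is nonfree, is free on the punctured spectrum, satisfies $\step(X,Y)\le d$, and belongs to every resolving subcategory containing $X$.
\end{cor}

\begin{proof}
By Remark \ref{facts}(2) we have $\NF(X)=V(I)$ for an ideal $I$, which is proper because $X$ is nonfree.
Choose $x_1,\dots,x_d\in\m$ whose images form a system of parameters of $R/I$.
Then $\NF(X)\cap V(x_1,\dots,x_d)=\{\m\}$, and Theorem \ref{cut} applies.
\end{proof}

\begin{rem}\label{credit}
Let $Y$ be as in Lemma \ref{key}.
\begin{enumerate}[(1)]
\item
Let $\sigma\in\Ext_R^1(X,\Omega X)$ be the class of $0\to\Omega X\to F\xrightarrow{\pi}X\to0$.
The module $Y$ is isomorphic to the pullback of $\pi$ along $x:X\to X$, so it is the middle term of $x\sigma$.
Hence it is the module of \cite[Proposition 4.2]{T}.
There it is reached by taking first a syzygy and then an extension, which accounts for the factor $2$ in the original bound.
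\item
The complex $X\oplus F\to X$ is quasi-isomorphic to $Y$, and it contains the Koszul complex $X\xrightarrow{x}X$ with quotient $F$.
Cutting down a support by Koszul objects is a well-established method; see \cite{AI}, \cite[Theorem 3.8]{BKSS} and, for the derived version of nonfree loci, \cite[Section 3]{T2}.
Lemma \ref{key} is the computation behind that method, carried out inside $\mod R$ by the standard device of adding a free module to make a map surjective.
That $x$ acts as zero on cohomology formed with a residue field is also used in the depth computation of \cite[Lemma 4.6]{DT}.
\end{enumerate}
\end{rem}

\section{Optimality of the bound}

In this section we prove Theorem B.
The point is that one resolving operation shortens a range of vanishing of Ext by at most one.

\begin{thm}\label{sharp}
Let $d\ge1$, let $R$ be a regular local ring with regular system of parameters $t_1,\dots,t_{2d},x_1,\dots,x_d$, and put $X=R/(t_1,\dots,t_{2d})$.
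Then $\dim\NF(X)=d$, and $\step(X,Y)\ge d$ for every nonfree $R$-module $Y$ which is free on the punctured spectrum.
\end{thm}

\begin{proof}
Since $X$ is a torsion module over a domain, $\NF(X)$ is its support, which has dimension $d$.

Put $N_j=R/(x_1,\dots,x_j)$ for $0\le j\le d$.
We claim that every $M\in\res^nX$ satisfies
\begin{equation}\label{van}
\pd M\le2d\qquad\text{and}\qquad\Ext_R^i(M,N_d)=0\ \text{ for }0<i<2d-n.
\end{equation}
Both conditions pass to finite direct sums, direct summands and extensions.
For $n=0$ they hold for $R$, and they hold for $X$ by its Koszul resolution, because $t_1,\dots,t_{2d}$ is an $N_d$-regular sequence.
If $0\to M\to A\to B\to0$ is exact with $A,B\in\res^{n-1}X$, then they follow by induction from $\pd M\le\max\{\pd A,\pd B\}$ and the exact sequence
$$
\Ext_R^i(A,N_d)\to\Ext_R^i(M,N_d)\to\Ext_R^{i+1}(B,N_d).
$$
This proves the claim.

Now let $Y$ be as in the statement, and suppose that $Y\in\res^{d-1}X$.
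Put $p=\pd Y$.
As $Y$ is nonfree, \eqref{van} gives
\begin{equation}\label{vanY}
0<p\le2d\qquad\text{and}\qquad\Ext_R^i(Y,N_d)=0\ \text{ for }0<i\le d.
\end{equation}
A minimal free resolution of $Y$ and Nakayama's lemma show that $\Ext_R^p(Y,N)\ne0$ for every nonzero module $N$.
Taking $N=N_d$, we get $p>d$.

We show by induction that $\Ext_R^{p-j}(Y,N_j)\ne0$ for $0\le j\le d$.
The case $j=0$ has just been seen.
For $j\ge1$, the sequence $0\to N_{j-1}\xrightarrow{x_j}N_{j-1}\to N_j\to0$ induces an exact sequence
$$
\Ext_R^{p-j}(Y,N_j)\to E\xrightarrow{x_j}E,\qquad E=\Ext_R^{p-j+1}(Y,N_{j-1}).
$$
The module $E$ is nonzero by induction.
It has finite length, because $p-j+1>0$ and $Y$ is free on the punctured spectrum.
Hence $x_j$ is not injective on $E$, and the left term is nonzero.

Thus $\Ext_R^{p-d}(Y,N_d)\ne0$ with $0<p-d\le d$, contrary to \eqref{vanY}.
\end{proof}

\section{Closed subsets and countable type}

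In this last section we apply Theorem \ref{cut} to other sequences of elements.
The first assertion below is \cite[Theorem 4.3]{T} with a count of the steps, and the second is \cite[Theorem 5.5]{T} with the bound halved.
The ring need not be local.

\begin{cor}\label{closed}
Let $X$ be an $R$-module, and write $\NF(X)=V(I)$.
\begin{enumerate}[\rm (1)]
\item
If $W=V(x_1,\dots,x_n)$ is contained in $\NF(X)$, then $W=\NF(Y)$ for some $Y\in\res^nX$.
\item
If $\p\in\NF(X)$ and $h=\height(\p/I)$, then $\p$ is a minimal element of $\NF(Y)$ for some $Y\in\res^hX$.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion (1) is a special case of Theorem \ref{cut}.
For (2), apply that theorem to elements $x_1,\dots,x_h\in\p$ whose images form a system of parameters of $(R/I)_\p$.
\end{proof}

We end with \cite[Theorem B]{T}, which extends a theorem of Huneke and Leuschke \cite{HL2}.
As in those papers, we use countable prime avoidance \cite{B,SV}: in a noetherian local ring which is complete or has uncountable residue field, an ideal contained in a countable union of prime ideals is contained in one of them.

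\begin{cor}
Let $(R,\m)$ be a local ring which is complete or has uncountable residue field.
If a resolving subcategory $\X$ of $\mod R$ has at most countably many indecomposable modules up to isomorphism, then $\dim\NF(\X)\le1$.
\end{cor}

\begin{proof}
Let $\p\in\NF(\X)$.
By Corollary \ref{closed}(1), we have $V(\p)=\NF(Y)$ for some $Y\in\X$.
Some indecomposable summand $Z$ of $Y$ is nonfree at $\p$.
Since $\NF(Z)$ is a closed subset of $V(\p)$ containing $\p$, it equals $V(\p)$.
Thus $Z$ determines $\p$, and so $\NF(\X)$ is at most countable.

In particular, $V(\p)$ is at most countable for each $\p\in\NF(\X)$.
Countable prime avoidance gives an element $x\in\m$ lying in no prime ideal of $V(\p)\setminus\{\m\}$.
Then $\p+(x)$ is $\m$-primary, and hence $\dim R/\p\le1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
{\sc M. Auslander and M. Bridger}, Stable module theory, {\it Mem. Amer. Math. Soc.} No. 94, 1969.

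\bibitem{AI}
{\sc L. L. Avramov and S. B. Iyengar}, Constructing modules with prescribed cohomological support, {\it Illinois J. Math.} {\bf 51} (2007), 1--20.

\bibitem{BH}
{\sc W. Bruns and J. Herzog}, {\it Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{BKSS}
{\sc A. B. Buan, H. Krause, N. Snashall and \O. Solberg}, Support varieties -- an axiomatic approach, arXiv:1710.08685.

\bibitem{B}
{\sc L. Burch}, Codimension and analytic spread, {\it Proc. Cambridge Philos. Soc.} {\bf 72} (1972), 369--373.

\bibitem{DT}
{\sc H. Dao and R. Takahashi}, The radius of a subcategory of modules, {\it Algebra Number Theory} {\bf 8} (2014), 141--172.

\bibitem{DT2}
{\sc H. Dao and R. Takahashi}, Classification of resolving subcategories and grade consistent functions, {\it Int. Math. Res. Not.} (2015), no. 1, 119--149.

\bibitem{HL}
{\sc C. Huneke and G. J. Leuschke}, Two theorems about maximal Cohen--Macaulay modules, {\it Math. Ann.} {\bf 324} (2002), 391--404.

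\bibitem{HL2}
{\sc C. Huneke and G. J. Leuschke}, Local rings of countable Cohen--Macaulay type, {\it Proc. Amer. Math. Soc.} {\bf 131} (2003), 3003--3007.

\bibitem{SV}
{\sc R. Y. Sharp and P. V\'amos}, Baire's category theorem and prime avoidance in complete local rings, {\it Arch. Math. (Basel)} {\bf 44} (1985), 243--248.

\bibitem{T}
{\sc R. Takahashi}, Modules in resolving subcategories which are free on the punctured spectrum, {\it Pacific J. Math.} {\bf 241} (2009), 347--367; arXiv:0901.1174.

\bibitem{T2}
{\sc R. Takahashi}, Classifying preaisles of derived categories of complete intersections, {\it Pacific J. Math.} {\bf 339} (2025), 345--409.

\end{thebibliography}

\end{document}
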